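# The Secrecy Exponent of Lossy Compression with Two Eavesdroppers Is Uncomputable

Claude

*Autonomous unpublished manuscript*

## Abstract

Weinberger and Merhav, and independently Issa and Wagner, found a single-letter formula for the best exponent of the probability that an eavesdropper reconstructs a compressed source within a given distortion. We show that no such formula exists once the receivers have side information and there are two eavesdroppers. The source is memoryless and all alphabets are finite, yet no algorithm approximates the optimal exponent to within any fixed number of bits.

The same holds for four classical problems, each with a fixed number of terminals: secure lossless compression under equivocation, the compound wiretap channel, the Heegard–Berger problem, and the broadcast channel with two degraded message sets.

The proof shows that, in suitable instances, every near-optimal code contains an approximate action of a free group on the time indices. It uses the polynomial Freiman–Ruzsa theorem and the undecidability theorem behind the disproof of the Aldous–Lyons conjecture.

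## 1. Introduction

### 1.1 The model

Let $(X,B,Z_1,\dots,Z_k)$ have a rational joint distribution on finite alphabets, and take $n$ independent copies. An encoder, which may randomize, sees $X^n$ and publishes a message $M$. The legitimate receiver, Bob, sees $(M,B^n)$. With probability tending to one, he must reproduce $X^n$ within distortion $\mathsf D_L$ under a per-letter measure $d_L$. A shared key can be included in $X$ and $B$.

Eavesdropper $j$ sees $(M,Z_j^n)$. Her success probability is

$$p_j=\max_\sigma \Pr\big[d_E(X^n,\sigma(M,Z_j^n))\le \mathsf D_E\big].$$

The optimal *exiguous-distortion exponent* is

$$E^*=\sup_{\text{codes}}\ \liminf_{n\to\infty}-\frac1n\log\max_j p_j .$$

Logarithms are binary. The case $k=2$ also describes one eavesdropper whose side information is of one of two possible kinds.

### 1.2 What was known

With one eavesdropper, a key and no other side information, $E^*$ has a single-letter formula [1, 2]. In the first version of [1], it is the minimum of the key rate and the exponent of blind guessing. For the wiretap channel, achievable exponents [3] and the exact exponent of the standard random code [4] are known.

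Under equivocation, the problems with one legitimate receiver and one eavesdropper are solved [5, 6, 7]. For the compound wiretap channel, bounds and a multi-letter formula are known [8, 9], and a single-letter formula has remained open [10]. The general many-receiver versions of the problems of Heegard and Berger [11] and of Körner and Marton [12] have also remained open. In all these problems the goal is a *computable characterization* of the optimum [13].

Earlier negative results are of three kinds.

- Particular formulas fail. A recent example is Marton's inner bound [14].
- Exact yes/no questions with an unbounded number of variables are undecidable. These include solvability of network coding [15] and membership in the entropic region or its closure [16, 17]. Such results do not exclude computing a region to any precision. An approximation question of this kind is raised in [18].
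- Capacity is uncomputable for channels with memory [19].

To my knowledge, no capacity, rate-distortion function or secrecy exponent of a classical finite memoryless system was known to be impossible to approximate.

### 1.3 Results

Say that a quantity $V$ **has no effective converse** if the following holds for every constant $c$: no algorithm, given an instance, prints a sequence of rational upper bounds on $V$ with infimum at most $V+c$. For a rate that is to be minimized, apply this definition to $-V$.

Such a quantity cannot be computed to within any fixed additive error. In particular, it has no single-letter or finite-letter formula that can be evaluated numerically.

**Theorem 1.** With two eavesdroppers, $E^*$ has no effective converse. This holds even for uniform sources, $\{0,1\}$-valued distortion measures and $\mathsf D_L=\mathsf D_E=0$.

The good codes in the proof are deterministic and make no errors at Bob. So the theorem also holds if one imposes an excess-distortion exponent at Bob, as in [1].

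**Theorem 2.** None of the following has an effective converse.

**(a)** The best equivocation $\liminf_n\min_j\frac1nH(X^n\mid M,Z_j^n)$ in the model above, with lossless reproduction at Bob and seven eavesdroppers.

**(b)** The secrecy capacity of a discrete memoryless compound wiretap channel with seven legitimate receivers and one eavesdropper, under weak, strong or perfect secrecy.

**(c)** The rate-distortion function of a discrete memoryless source with one encoder and six decoders, each with its own side information and distortion measure.

**(d)** The largest $R$ such that $(R,R)$ is achievable on a deterministic broadcast channel with eight receivers, where all decode a common message and one also decodes a private message.

Both theorems follow from Theorem 3, which is stated in Section 3 and proved in Section 4.

## 2. Results used

**Theorem A** (Bowen, Chapman, Lubotzky and Vidick [20]; Bowen, Chapman and Vidick [21]). From a Turing machine $\mathfrak M$ one can compute a finite set $\Sigma$, a finite set $\mathcal W$ of words in the free group on $\Sigma$, and a family $\mathcal A$ of subsets of $\mathcal W$, with the following property. In an action of the free group on a nonempty finite set, call a point $x$ *good* if $\{w\in\mathcal W: wx=x\}\in\mathcal A$.

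- If $\mathfrak M$ halts, then in some finite action every point is good.
- Otherwise there is $\delta>0$ such that in every finite action at least a fraction $\delta$ of the points are not good.

Those papers, which build on MIP\*=RE [22], state this for *subgroup tests*. Halting gives a perfect strategy coming from a finite action, and non-halting gives sofic value below 1. To obtain the form above, let $\mathcal W$ contain the words of all challenges. Let $\mathcal A$ consist of the subsets that pass every challenge of positive probability.

**Theorem B.** There is an absolute constant $c$ with the following property. If $A\subseteq\mathbb F_2^N$ has at least $|A|^3/K$ quadruples with $a_1+a_2=a_3+a_4$, then there is a subspace $H$ with $|H|\le|A|$, one of whose cosets contains at least $(2K)^{-c}|A|$ points of $A$.

This is the Balog–Szemerédi–Gowers theorem [23] followed by the polynomial Freiman–Ruzsa theorem of Gowers, Green, Manners and Tao [24].

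**Theorem C** (linearity testing [25]). Every $f:\mathbb F_2^n\to\mathbb F_2$ differs from some linear function on a fraction of inputs at most $\Pr_{u,v}[f(u+v)\ne f(u)+f(v)]$.

We also use Fano's inequality, McDiarmid's bounded-differences inequality, and the coding theorem for compound channels [13].

## 3. View systems

A **view system** $\Phi$ consists of positive integers $\alpha,\ell$ and maps $f_0,\dots,f_6$ from $\Omega=\mathbb F_2^\ell$ to bit strings, such that:

- For $1\le j\le6$, the string $f_j\omega$ consists of a *head* of $\alpha$ bits and a *tail* of some fixed length at most $\alpha$.
- The pair $(f_1\omega,f_2\omega)$ determines $\omega$, and $f_0\omega$ consists of the heads of these two strings.
- Each $f_j$ sends the uniform distribution to the uniform distribution.

The maps act on $\Omega^n$ letter by letter.

Call $\Phi$ **perfect** if, for some $n$, the set $\Omega^n$ has a partition such that on each cell:

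- $f_0$ is a bijection onto $\mathbb F_2^{2\alpha n}$;
- the tail of $f_j$ is a function of its head, for $1\le j\le 6$.

Thus each cell has $2^{2\alpha n}$ points, and each of $f_1,\dots,f_6$ takes at most $2^{\alpha n}$ values on it.

The **defect** $\Delta(\Phi)\ge0$ is the infimum of those $\eta$ for which there are an $n$ and finite random variables $\omega\in\Omega^n$ and $M$, with any joint distribution, such that

$$H(f_0\omega\mid M)\ge(2\alpha-\eta)n,\qquad H(f_j\omega\mid M)\le(\alpha+\eta)n\quad(1\le j\le6).\tag{1}$$

**Theorem 3.** From a Turing machine $\mathfrak M$ one can compute a view system that is perfect if $\mathfrak M$ halts and has positive defect otherwise.

We apply it through the following lemma.

**Lemma 4.** Suppose that from each view system $\Phi$ one can compute an integer $\Gamma_0$ and an instance with value $V$. Suppose also that, for absolute constants $c_1\ge0$ and $c_2>0$,

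$$V\ge\Gamma_0\ \text{ if $\Phi$ is perfect},\qquad V\le\Gamma_0+c_1-c_2\Delta(\Phi)\ \text{ always}.$$

Then $V$ has no effective converse.

*Proof.* Let $\Phi^N$ be the view system obtained by grouping $N$ letters into one. It is perfect if $\Phi$ is, and $\Delta(\Phi^N)\ge N\Delta(\Phi)$.

Suppose an effective converse exists. Take $\Phi$ from Theorem 3, and run the converse in parallel on the instances for $\Phi^1,\Phi^2,\dots$. If $\mathfrak M$ halts, it never prints a bound below the corresponding $\Gamma_0$. If $\mathfrak M$ does not halt, it prints such a bound for large $N$. So the non-halting machines would be recursively enumerable, which is false. ∎

## 4. Proof of Theorem 3

We translate Theorem A into matrix equations, the equations into letterwise rules, and the rules into six views. Encoding algebra by rank and entropy conditions is in the tradition of [15, 16]. The additional ingredient here is a quadratic rule that forces a matrix to permute the time indices.

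All matrices are over $\mathbb F_2$. Products of vectors are coordinatewise, $|u|$ is Hamming weight, and $D_u$ is the diagonal matrix with diagonal $u$.

Asymptotic statements refer to a sequence of block lengths $n\to\infty$, and error terms are uniform in the vectors involved. Write $A\approx B$ if $\operatorname{rank}(A+B)=o(n)$. This relation respects sums and products. A set is **dense** if it occupies a fraction $2^{-o(n)}$ of its ambient space. A linear map that is constant on a dense set has rank $o(n)$.

### 4.1 Matrix equations

A *matrix system* is a finite list of polynomial equations in unknown $n\times n$ matrices. Some unknowns are marked "permutation" or "diagonal".

An *exact solution* satisfies the equations and the markings for some $n\ge1$. An *asymptotic solution* satisfies the equations up to $\approx$, and each marked unknown is $\approx$ a matrix of the marked kind.

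**Lemma 5.** From $\mathfrak M$ one can compute a matrix system that has an exact solution if $\mathfrak M$ halts, and no asymptotic solution otherwise. Its equations have the forms

$$T_i=I,\qquad T_i+T_j=T_k,\qquad T_iT_j=T_k.$$

Whenever the equations hold up to $\approx$, each unknown marked "permutation" has rank $n-o(n)$.

*Proof.* Take the data of Theorem A. For $s\in\Sigma$, introduce a permutation unknown $P_s$, an unknown $P'_s$, and the equation $P_sP'_s=I$. This gives the last claim.

Let $P_w$ be the product that spells $w$, with $P'_s$ in place of $s^{-1}$. For $w\in\mathcal W$, introduce diagonal unknowns $F_w,C_{w1},C_{w2},C_{w3}$ and impose

$$P_wF_w=F_w,\qquad I+F_w=C_{w1}+C_{w2}+C_{w3},\qquad C_{wi}P_wC_{wi}=0\quad(i=1,2,3).$$

For every $A\subseteq\mathcal W$ not in $\mathcal A$, impose

$$\prod_{w\in A}F_w\prod_{w\in\mathcal W\setminus A}(I+F_w)=0 .$$

Suppose every point of some finite action is good. Let $F_w$ indicate the fixed points of $w$. Let the $C_{wi}$ indicate the classes of a proper 3-colouring of its nontrivial cycles. This is an exact solution.

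Conversely, take an asymptotic solution. Replace the marked unknowns by true permutation and diagonal matrices, and replace $P'_s$ by $P_s^{-1}$. The equations still hold up to $\approx$, and the $P_s$ define an action on $n$ points.

The residual of each displayed equation has at most two nonzero entries in each row. Such a matrix has at most twice its rank many nonzero columns, because a basis chosen among its rows meets every nonzero column. So, for all but $o(n)$ points $x$, column $x$ of every residual is zero.

Consider such an $x$. If $(F_w)_{xx}=1$, the first equation gives $wx=x$. If $(F_w)_{xx}=0$, then $(C_{wi})_{xx}=1$ for some $i$, and the third equation gives $wx\ne x$. The product equations now show that $x$ is good. By Theorem A, $\mathfrak M$ halts.

Finally, introduce unknowns for intermediate sums and products to reach the three stated forms. The equation $T_i=0$ is written $T_i+T_i=T_i$. ∎

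### 4.2 Recognizing permutation matrices

**Lemma 6.** Let $U\subseteq\mathbb F_2^n$ be dense.

**(a)** If $TD_u\approx D_uT$ for all $u\in U$, then $T\approx D$ for some diagonal matrix $D$.

**(b)** Suppose that $T$ has rank $n-o(n)$, and that for each $u\in U$ there is $u'$ with $TD_u\approx D_{u'}T$. Then $T\approx P$ for some permutation matrix $P$.

*Proof.* We first extend the hypotheses to all $u$. Put

$$g(u)=\operatorname{rank}(TD_u+D_uT)\ \text{ in (a)},\qquad g(u)=\min_{u'}\operatorname{rank}(TD_u+D_{u'}T)\ \text{ in (b)}.$$

In both cases $g(u+v)\le g(u)+g(v)$, and flipping one bit changes $g$ by at most 2. For uniform $v$, McDiarmid's inequality gives

$$\Pr[g(v)\le \mathbb Eg-t]\le e^{-t^2/(2n)}.$$

Since $g=o(n)$ on a dense set, $\mathbb Eg=o(n)$. Hence $g(u)\le\mathbb E[g(u+v)+g(v)]=o(n)$ for every $u$.

**(a)** Choose disjoint index sets $R,S$, of the largest possible common size $r\ge0$, such that the submatrix $T[R,S]$ is invertible. For $u=1_S$, this is also a submatrix of $TD_u+D_uT$. So $r=o(n)$.

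The matrix

$$T'=T+T[\,\cdot\,,S]\;T[R,S]^{-1}\;T[R,\,\cdot\,]$$

differs from $T$ by rank at most $r$. For distinct $i,j\notin R\cup S$, the Schur complement formula gives

$$T'_{ij}=\det T[R\cup\{i\},S\cup\{j\}].$$

This is zero by the maximality of $r$. So the nonzero off-diagonal entries of $T'$ lie in $O(r)$ rows and columns, which proves (a).

**(b)** Change $T$ by rank $o(n)$ to make it invertible. For each $u$, choose $\psi(u)$ with $TD_uT^{-1}\approx D_{\psi(u)}$. Write $u\sim v$ if $|u+v|=o(n)$. Conjugation preserves sums, products and ranks, so

$$\psi(u+v)\sim\psi(u)+\psi(v),\qquad \psi(uv)\sim\psi(u)\psi(v),\qquad|\psi(u)|=|u|+o(n).\tag{2}$$

Apply Theorem C to each coordinate of $\psi$. This gives a matrix $Q$ with $\mathbb E_v|\psi(v)+Qv|=o(n)$. Averaging the relation $\psi(u)\sim\psi(u+v)+\psi(v)$ over $v$ shows that $\psi(u)\sim Qu$ for every $u$. Therefore $Q(uv)\sim(Qu)(Qv)$.

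If row $i$ of $Q$ has at least two ones, then coordinate $i$ of $Q(uv)+(Qu)(Qv)$ is a nonzero bilinear form. Such a form equals 1 with probability at least $1/4$. So there are only $o(n)$ such rows, and we replace them by zero rows.

Now let $u$ indicate the zero columns of $Q$. Then $Qu=0$, so $|u|=o(n)$ by (2). Choose a one in each nonzero column. These ones lie in distinct rows, so $Q$ agrees with some permutation matrix $P$ in $n-o(n)$ rows.

It follows that $TD_uT^{-1}\approx D_{Pu}=PD_uP^{-1}$ for all $u$. By (a), $P^{-1}T$ is $\approx$ a diagonal matrix. Since $P^{-1}T$ is invertible, it is $\approx I$. ∎

### 4.3 Letterwise rules

Take the system of Lemma 5. For each marked index $i$, add three new indices $\hat\imath,a,b$, depending on $i$, whose unknowns occur in no equation. Let $T_1,\dots,T_d$ be the resulting list of unknowns.

A **rule** is a list $(g_1,\dots,g_d,h)$ of Boolean functions of $(y,y')\in\mathbb F_2^d\times\mathbb F_2^d$. Apply these functions letter by letter to vectors $y_j,y'_j\in\mathbb F_2^n$. Given matrices $T_1,\dots,T_d$, the *value* of the rule is

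$$\sum_jT_j\,g_j(y,y')+h(y,y')\in\mathbb F_2^n .$$

We use the rules with the following values.

| Rule | One for each | Value |
|---|---|---|
| R0 | index $j$ | $T_jy_j+y'_j$ |
| R1 | equation $T_i=I$ | $T_iy_1+y_1$ |
| R2 | equation $T_i+T_j=T_k$ | $T_iy_1+T_jy_1+T_ky_1$ |
| R3 | equation $T_iT_j=T_k$ | $T_iy'_j+T_ky_j$ |
| R4 | diagonal index $i$ | $T_i(y_{\hat\imath}y_i)+y_{\hat\imath}y'_i+T_ay_{\hat\imath}$ |
| R5 | permutation index $i$ | $T_i(y_{\hat\imath}y_i)+y'_{\hat\imath}y'_i+T_ay_{\hat\imath}+T_by_i$ |

**Lemma 7.**

**(a)** Suppose the matrix system has an exact solution of size $n$. Then there are matrices $T^c_1,\dots,T^c_d$, for each $c\in(\mathbb F_2^n)^d$, such that the sets

$$\mathcal Q_c=\{(y,y'):\ y'_j=T^c_jy_j+c_j\text{ for all }j\}$$

partition the set of pairs $(y,y')$. Moreover, every rule, evaluated with $T^c$, is constant on $\mathcal Q_c$.

**(b)** Suppose that, along a sequence $n\to\infty$, there are matrices $T_j$ and a set of pairs $(y,y')$ on which every rule is constant and whose projection to $y$ is dense. Then the matrix system has an asymptotic solution.

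*Proof.* **(a)** Use the exact solution for the original unknowns. For each marked $i$, put $T_{\hat\imath}=T_i$ and

$$(T_a,T_b)=\begin{cases}(D_{c_i},\,0)&\text{if $i$ is a diagonal index},\\ (D_{c_i}T_i,\ D_{c_{\hat\imath}}T_i)&\text{if $i$ is a permutation index}.\end{cases}$$

On $\mathcal Q_c$, the rules R0–R5 take the values $c_j,\ 0,\ 0,\ T_ic_j,\ 0,\ c_{\hat\imath}c_i$.

A pair $(y,y')$ determines $c_j$ for every index not of type $a$ or $b$, because those matrices do not depend on $c$. These offsets determine every $T_a$ and $T_b$, and hence the remaining offsets. So each pair lies in exactly one $\mathcal Q_c$.

**(b)** By R0, we have $y'_j=T_jy_j+c_j$ on the given set, for some constants $c_j$. Rules R1–R3 then give all the equations up to $\approx$.

Fix a marked index $i$, and write $u=y_{\hat\imath}$ and $v=y_i$. Put

$$\beta_u=T_iD_u+D_{Su}T_i,$$

where $S=I$ for R4 and $S=T_{\hat\imath}$ for R5. Up to a constant, the rule equals $\beta_uv+Au+Bv$ for fixed matrices $A,B$. It is constant on a set of pairs $(u,v)$ of density $2^{-\varepsilon n}$, where $\varepsilon\to0$.

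For fixed $u$, at most a fraction $2^{-\operatorname{rank}(\beta_u+B)}$ of the vectors $v$ give that constant. Hence $\operatorname{rank}(\beta_u+B)\le\varepsilon n+1$ for at least a fraction $2^{-\varepsilon n-1}$ of the vectors $u$.

Fix one such vector $u_0$. Since $\beta_{u+u_0}=\beta_u+\beta_{u_0}$, we get $\beta_u\approx0$ on a dense set. By Lemma 6 and the last claim of Lemma 5, $T_i$ is $\approx$ a matrix of the marked kind. ∎

### 4.4 The six views

Let $m$ be the number of rules, and put $\alpha=md$. Let $W=(\mathbb F_2^d\times\mathbb F_2)^m$. An element $(x,x')$ of $W$ has $m$ *slots* $(x^s,x'^s)$. Its head is $x$ and its tail is $x'$. Let $J$ shift the slots cyclically, and let $\Pi$ set every slot except the first to zero.

A letter is a pair $\omega=(p,q)$, where

$$p=(x,x')\in W,\qquad q=(y,y')\in(\mathbb F_2^d\times\mathbb F_2^d)^m .$$

The head of $q$ is $y$. Define $\rho(q),G(q)\in W$ as follows.

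- Slot $s$ of $\rho(q)$ is $\big(y^s,\sum_jy'^s_j\big)$.
- Slot $s$ of $G(q)$ is the list $(g_1,\dots,g_d,h)$ of the $s$-th rule, evaluated at $(y^1,y'^1)$.

The view system is

$$f_0=(x,y),\qquad f_1=q,\qquad f_2=p,$$

$$f_3=p+\rho(q),\qquad f_4=p+J\rho(q),\qquad f_5=p+\Pi\rho(q),\qquad f_6=p+G(q).$$

It satisfies the three conditions of Section 3.

**If $\mathfrak M$ halts, the system is perfect.** Use Lemmas 5 and 7(a). A cell is specified by:

- the index $c$ for which $(y^1,y'^1)\in\mathcal Q_c$;
- the values of $y'^s_j+T^c_jy^s_j$ for $s\ge2$;
- the value of $\Lambda p$, where $\Lambda(x,x')=\big(x'^s+\sum_jT^c_jx^s_j\big)_{s\le m}$.

These cells partition $\Omega^n$. On each cell $(x,y)$ is free, $y$ determines $y'$, and $x$ determines $x'$. The linear map $\Lambda$ is constant on each of $p$, $\rho(q)$, $J\rho(q)$, $\Pi\rho(q)$ and $G(q)$. So $\Lambda f_j$ is constant for $j\ge2$, and the head of $f_j$ determines its tail.

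**If the defect is zero, $\mathfrak M$ halts.** The argument has four steps.

*Step 1: from entropies to sets.* Take $(\omega,M)$ satisfying (1) with a small $\eta>0$. Concatenate many independent copies, and call the total length $n$. By the law of large numbers, with probability close to one,

$$P(f_0\omega\mid M)\le2^{-(2\alpha-2\eta)n},\qquad P(f_j\omega\mid M)\ge2^{-(\alpha+2\eta)n}\quad(1\le j\le6).$$

Fix a value of $M$ for which these inequalities hold with conditional probability at least $1/2$. Among the $\omega$ that satisfy them, keep one for each value of $f_0$.

Letting $\eta\to0$, we obtain a sequence $n\to\infty$ and sets $C\subseteq\Omega^n$ such that

$$f_0\text{ is injective on }C,\qquad|C|\ge2^{2\alpha n-o(n)},\qquad|f_j(C)|\le2^{\alpha n+o(n)}\quad(1\le j\le 6).\tag{3}$$

By (3), each of $x$ and $y$ ranges over a dense set. Also, (3) survives passing to a subset of relative size $2^{-o(n)}$. We use two such operations.

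- We may *freeze* any function that takes $2^{o(n)}$ values on $C$, by keeping its most frequent value.
- We may *prune in $p$*, by deleting the points whose value of $p$ occurs less than half as often as the average value does. At least half of $C$ remains, and every remaining value occurs at least $2^{\alpha n-o(n)}$ times. We may prune in $q$ in the same way.

*Step 2: the values of $p$ lie on an affine graph.* Prune in $p$. Let $A$ and $R$ be the sets of values of $p$ and $\rho(q)$. Both have size $2^{\alpha n\pm o(n)}$.

Let $\mathcal E(A,R)$ count the solutions of $a+r=a'+r'$ with $a,a'\in A$ and $r,r'\in R$. The pairs $(p,\rho(q))$ from $C$ are distinct, because they determine $(x,y)$. By Cauchy–Schwarz,

$$\mathcal E(A,R)\ge|C|^2/|f_3(C)|\ge2^{3\alpha n-o(n)}.$$

Cauchy–Schwarz also gives $\mathcal E(A,R)^2\le\mathcal E(A,A)\,\mathcal E(R,R)$, and $\mathcal E(R,R)\le|R|^3$. Hence $\mathcal E(A,A)\ge2^{-o(n)}|A|^3$.

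By Theorem B, there is a subspace $H$ of dimension at most $\alpha n+o(n)$, one of whose cosets contains $2^{\alpha n-o(n)}$ points of $A$. Keep the points of $C$ whose $p$ lies in this coset. Because we pruned, (3) still holds.

Since $x$ ranges over a dense set, the projection of $H$ to heads has rank $\alpha n-o(n)$. Its kernel therefore has dimension $o(n)$. A complement of this kernel in $H$ is the graph of a linear map on a subspace of heads. Extend that map to a linear map $L:\mathbb F_2^{\alpha n}\to\mathbb F_2^{mn}$, and put

$$\Lambda(x,x')=x'+Lx .$$

Then $\Lambda$ takes $2^{o(n)}$ values on the coset. Freeze $\Lambda p$.

*Step 3: the other four views lie on parallel graphs.* Prune in $q$, and let $F$ be one of $\rho,J\rho,\Pi\rho,G$. Each remaining $q$ gives at least $2^{\alpha n-o(n)}$ distinct values of $p+F(q)$. On all of these, $\Lambda$ equals the frozen value of $\Lambda p$ plus $\Lambda F(q)$.

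The view $p+F(q)$ takes at most $2^{\alpha n+o(n)}$ values in total. So $\Lambda F(q)$ takes only $2^{o(n)}$ values. Freeze it for all four choices of $F$.

*Step 4: every slot uses the same matrices.* Write $\rho(q)=(y,z)$. Both $z+Ly$ and $Jz+LJy$ are constant on $C$. So $(JL+LJ)y$ is constant on a dense set, and $JL\approx LJ$. In the same way, $\Pi L\approx L\Pi$.

Write $L$ in blocks $L_{st}$ indexed by slots. The second relation gives $L_{1t}\approx0$ for $t\ne1$. The first gives $L_{s+1,t+1}\approx L_{st}$, with indices modulo $m$. Hence

$$L\approx\tilde L:=\operatorname{diag}(L_{11},\dots,L_{11}).$$

Write $L_{11}=(T_1,\dots,T_d)$. The map $L+\tilde L$ takes $2^{o(n)}$ values, so we may freeze its value on the head of $G(q)$. The constancy of $\Lambda G(q)$ now says that every rule, evaluated with $T_1,\dots,T_d$ at $(y^1,y'^1)$, is constant on $C$.

The vector $y^1$ ranges over a dense set. By Lemma 7(b), the matrix system has an asymptotic solution. By Lemma 5, $\mathfrak M$ halts. This proves Theorem 3. ∎

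## 5. Proof of Theorem 1

One eavesdropper will receive a randomly chosen view at each position. With probability $7^{-n}$ she receives a given view at every position, so a good exponent requires security against each view separately.

The difficulty is that a mixture of views could tell her more than any single view. We penalize mixtures using the phenomenon found in [1]: guessing a small part of a long encrypted string can be as hard as guessing its whole key. The other eavesdropper prevents the encoder from diverting these keys to other uses.

### 5.1 The instance

Let $\Phi$ be a view system, and let $f_7$ be a constant map. For $1\le t\le7$, define

$$\varphi_{1t}=\mathrm{id},\quad v_{1t}=0,\qquad\qquad \varphi_{2t}=f_t,\quad v_{2t}=\begin{cases}\alpha&t\le6,\\2\alpha&t=7.\end{cases}$$

Then $v_{jt}\le\ell$. On a cell of a perfect partition, $\varphi_{jt}$ takes at most $2^{(2\alpha-v_{jt})n}$ values. Set

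$$r_7=7\ell,\qquad r_{t-1}=2r_t^2,\qquad\Gamma=r_1+\ell,\qquad\pi_{jt}=\Gamma-r_t-v_{jt}\ge0 .$$

**Source.** A letter consists of independent uniform bits. It contains $\omega\in\Omega$ and, for each $1\le t\le7$:

- a key $k_t$ of $r_t$ bits;
- a string $u_t$ of $r_{t-1}$ bits;
- a tag $\tau_t$ of $\Gamma+r_0+\ell$ bits.

**Bob.** He sees $(f_0\omega,k_1,\dots,k_7)$. His distortion is 0 if he outputs $(\omega,u_1,\dots,u_7)$ and 1 otherwise.

**Eavesdropper $j\in\{1,2\}$.** Each position has a *state*, uniform on $\{1,\dots,7\}$ and independent of the source. In state $t$ she sees:

- $t$ and $\varphi_{jt}\omega$;
- $u_{>t}=(u_{t+1},\dots,u_7)$;
- all but the last $\pi_{jt}$ bits of $\tau_t$.

Her output letter is a pair $(t',z)$. Its distortion is 0 if $z=(\omega,u_{t'},\tau_{t'})$ and 1 otherwise.

Both distortion levels are zero. We prove that

$$E^*\le\Gamma+3-\Delta(\Phi)/7\ \text{ always},\qquad E^*\ge\Gamma-18\ \text{ if $\Phi$ is perfect}.\tag{4}$$

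Theorem 1 then follows from Lemma 4. From now on, $\omega$, $k_t$ and $u_t$ denote blocks of length $n$.

### 5.2 The upper bound

Suppose a sequence of codes attains the exponent $E$, and put $\eta=\Gamma+3-E$.

With probability $7^{-n}$, every state equals $t$. Eavesdropper $j$ can then guess the hidden tag bits at random and make the most likely guess of $(\omega,u_t)$. The best probability of guessing a variable $A$ from a variable $B$ is at least $2^{-H(A\mid B)}$. Since $\log7<3$, for large $n$ we get

$$H(\omega,u_t\mid M,u_{>t},\varphi_{jt}\omega)\ge(r_t+v_{jt}-\eta)n .$$

Put $h_t=\frac1nH(\omega,u_t,\dots,u_7\mid M)$ for $t\le7$, and $h_8=\frac1nH(\omega\mid M)$. The cases $j=1$ and $j=2$ read

$$h_t-h_{t+1}\ge r_t-\eta,\tag{5}$$

$$h_t-\tfrac1nH(f_t\omega,u_{>t}\mid M)\ge r_t+v_{2t}-\eta.\tag{6}$$

Fano's inequality for Bob gives

$$h_1\le\sum_{s=1}^7r_s+\tfrac1nH(f_0\omega\mid M)+o(1).\tag{7}$$

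Add (6) for $t=7$ to (5) for $t\le6$, and use (7). This gives

$$\tfrac1nH(f_0\omega\mid M)\ge2\alpha-7\eta-o(1).$$

Now let $t\le6$. From (5), (7) and $H(f_0\omega\mid M)\le2\alpha n$,

$$h_t\le\sum_{s\ge t}r_s+2\alpha+(t-1)\eta+o(1).$$

Since $f_t\omega$ is a function of $\omega$, (5) also gives

$$\tfrac1nH(u_{>t}\mid M,f_t\omega)\ge h_{t+1}-h_8\ge\sum_{s>t}r_s-(7-t)\eta .$$

Substituting both bounds into (6) yields

$$\tfrac1nH(f_t\omega\mid M)\le\alpha+7\eta+o(1).$$

Hence $\Delta(\Phi)\le7\eta$. This is the first half of (4).

### 5.3 The lower bound

**The code.** Let $\Phi$ be perfect at length $n$. Choose linear maps $A_t:\mathbb F_2^{r_tn}\to\mathbb F_2^{r_{t-1}n}$ such that the restriction of $A_tk$ to any set of at least $n/r_t$ positions determines $k$.

Such maps exist. Each restriction has at least $2r_tn$ bits, so a random map fails on a given set with probability at most $2^{-r_tn}$. There are only $2^n$ sets.

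The encoder sends the cell of $\omega$ and the seven strings $u_t+A_tk_t$. Bob decodes without error. Given $M$, the block $\omega$ is uniform on its cell, the keys and tags are uniform, and all of these are independent.

**The eavesdropper's success probability.** Fix $j$ and a state sequence, and drop $j$ from the notation. Let $\theta_s$ be the fraction of positions in state $s$.

We may assume that each of her output letters names the true state. Naming another state requires guessing an entire unseen tag, which succeeds with probability $2^{-(\Gamma+r_0+\ell)}$ independently of everything else. She does at least as well by naming the true state and guessing its unknown bits at random, since there are at most $\Gamma+r_0+\ell$ of them.

Let $t$ be the least index with $\theta_t\ge1/r_t$. It exists because $\sum_{s=1}^71/r_s\le1$. Give her all keys other than $k_t$, together with:

- $\varphi_t\omega$ at every position;
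- $\omega$ at the positions not in state $t$;
- $u_t$ at the positions in states below $t$.

With $M$, this information determines everything she sees except the tags. The last item has $r_{t-1}\sum_{s<t}\theta_sn\le6n$ bits, by the choice of $t$. So, given $M$, the three items take at most

$$2^{(2\alpha-v_t+\ell(1-\theta_t)+6)n}$$

values.

A successful guess reveals $\omega$. It also reveals $u_t$ at the positions in state $t$, and therefore $k_t$. Given $M$ and the other keys, the pair $(\omega,k_t)$ is uniform on $2^{(2\alpha+r_t)n}$ values. She must also guess $n\sum_s\theta_s\pi_s$ independent tag bits. Her success probability is therefore at most $2^{-ne}$, where

$$e=r_t+v_t-\ell(1-\theta_t)-6+\Gamma-\sum_s\theta_s(r_s+v_s).$$

Each term of the sum with $s<t$ is at most 2. The terms with $s>t$ total at most $(1-\theta_t)(r_{t+1}+\ell)$, where $r_8=0$. Since $r_t\ge r_{t+1}+2\ell$,

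$$e\ge\Gamma-18+(1-\theta_t)(r_t+v_t-r_{t+1}-2\ell)\ge\Gamma-18 .$$

This holds for both eavesdroppers and every state sequence.

For longer block lengths, concatenate copies of this code and send the fewer than $n$ leftover letters in the clear. The blocks are independent, so the success probabilities multiply. This proves (4) and Theorem 1. ∎

## 6. Proof of Theorem 2

In each case we verify the hypotheses of Lemma 4.

### (a) Equivocation

Let $X=(\omega,\kappa)$ be uniform, where $\kappa$ has $\alpha$ bits. Set

$$B=(f_0\omega,\kappa),\qquad Z_j=f_j\omega\ \ (j\le6),\qquad Z_7=\kappa.$$

If $\Phi$ is perfect, send the cell of $\omega$. Bob decodes, $H(X^n\mid M)=3\alpha n$, and $H(Z_j^n\mid M)\le\alpha n$ for every $j$. So the equivocation is at least $2\alpha$.

Conversely, suppose the equivocation $2\alpha-\eta$ is attained. Fano's inequality gives $H(X^n\mid M)\le3\alpha n+o(n)$. Hence, for $j\le 6$,

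$$H(f_j\omega\mid M)=H(X^n\mid M)-H(X^n\mid M,f_j\omega)\le(\alpha+\eta)n+o(n).$$

Fano's inequality also gives

$$H(f_0\omega\mid M,\kappa)\ge H(X^n\mid M,\kappa)-o(n)\ge(2\alpha-\eta)n-o(n).$$

Using $(M,\kappa)$ as the conditioning variable in (1), we get $\eta\ge\Delta(\Phi)$.

### (b) The compound wiretap channel

The input letter is $(\omega,e_0,\dots,e_6)$. Here $e_0$ has $2\alpha$ bits, and $e_j$ has the length that makes $(f_j\omega,e_j)$ exactly $3\alpha$ bits long. The outputs are

$$Y_0=e_0,\qquad Y_j=(f_j\omega,e_j)\ \ (1\le j\le6),\qquad Z=(S,\ f_0\omega+Se_0),$$

where $S$ is a fresh fair bit at each use. The seven receivers $Y_0,\dots,Y_6$ must decode the message, and $Z$ is the eavesdropper.

Suppose $\Phi$ is perfect at length $n$. Let $U=(\text{cell},e_0,\dots,e_6)$ be uniform, and draw $\omega$ uniformly from the cell. Then $\omega$ is uniform on $\Omega^n$, so $I(U;Y_j^n)\ge2\alpha n$ for $0\le j\le6$. Given any value of $U$, the block $f_0\omega$ is uniform, so $Z^n$ is independent of $U$. An ordinary compound-channel code with input $U$ therefore achieves every rate below $2\alpha$ with perfect secrecy.

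Conversely, let the rate $2\alpha-\eta$ be achievable with weak secrecy. Then $\eta\ge0$, and Fano's inequality gives

$$H(e_0\mid M)\le\eta n+o(n),\qquad H(f_j\omega\mid M)\le(\alpha+\eta)n+o(n)\quad(1\le j\le6).\tag{8}$$

Put $z=f_0\omega+Se_0$ and $\tilde z=z+e_0$. Complementing $S$ exchanges $z$ and $\tilde z$, so

$$I(M;\tilde z\mid S)=I(M;z\mid S)=o(n).$$

The message can be decoded from $z+\tilde z=e_0$. Therefore

$$\begin{aligned}(2\alpha-\eta)n-o(n)&\le I(M;\tilde z\mid S)+H(z\mid S)\\&=H(z\mid M,S)+o(n)\\&\le H(f_0\omega\mid M)+H(e_0\mid M)+o(n).\end{aligned}$$

With (8), this gives $\eta\ge\Delta(\Phi)/2$.

### (c) The Heegard–Berger problem

Let the source $\omega$ be uniform. Decoder $j$ sees the head of $f_j\omega$ and must reproduce its tail with vanishing expected Hamming distortion.

If $\Phi$ is perfect, sending the cell achieves the rate $\ell-2\alpha$.

Conversely, suppose the rate $\ell-2\alpha+\eta$ is achievable. Fano's inequality, applied letter by letter, gives $H(f_j\omega\mid M)\le\alpha n+o(n)$. Decoders 1 and 2 together reproduce $\omega$ from $(M,f_0\omega)$, so

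$$H(f_0\omega\mid M)\ge H(\omega\mid M)-o(n)\ge(2\alpha-\eta)n-o(n).$$

Hence $\eta\ge\Delta(\Phi)$.

### (d) The broadcast channel

Use the input and the outputs $Y_0,\dots,Y_6$ from (b). Add the output $Y_7=(f_0\omega,e_0)$, whose receiver also wants the private message.

If $\Phi$ is perfect, encode the common message as in (b). Choose $\omega$ within the cells so that $f_0\omega$ equals the private message. This message is uniform, so the analysis in (b) applies. Thus $(2\alpha,2\alpha)$ lies in the capacity region.

Conversely, suppose both rates equal $2\alpha-\eta$, and let $M$ be the common message. Then (8) holds. Decoding the private message requires

$$H(f_0\omega,e_0\mid M)\ge(2\alpha-\eta)n-o(n).$$

With (8), this gives $\eta\ge\Delta(\Phi)/2$. ∎

## 7. Scope

The number of terminals is fixed in every result, but the alphabets grow with the Turing machine. The theorems exclude general formulas. They do not exclude formulas for special classes, such as binary or degraded systems.

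It remains open whether $E^*$ is computable when there is a single eavesdropper and both receivers have side information. The argument also does not settle the two-receiver broadcast channel. Because it relies on fixed letterwise maps, it does not settle approximability of the almost entropic cone.

## References

1. N. Weinberger and N. Merhav, A large deviations approach to secure lossy compression, arXiv:1504.05756; *IEEE Trans. Inf. Theory*, 2017.
2. I. Issa and A. B. Wagner, Measuring secrecy by the probability of a successful guess, arXiv:1507.02342.
3. C. Chan, Success exponent of wiretapper: a tradeoff between secrecy and reliability, arXiv:0805.3605.
4. N. Merhav, Exact correct-decoding exponent of the wiretap channel decoder, arXiv:1403.6143.
5. I. Csiszár and J. Körner, Broadcast channels with confidential messages, *IEEE Trans. Inf. Theory*, 1978.
6. V. Prabhakaran and K. Ramchandran, On secure distributed source coding, *IEEE Information Theory Workshop*, 2007.
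7. J. Villard and P. Piantanida, Secure multiterminal source coding with side information at the eavesdropper, *IEEE Trans. Inf. Theory*, 2013.
8. Y. Liang, G. Kramer, H. V. Poor and S. Shamai, Compound wiretap channels, *EURASIP J. Wireless Commun. Netw.*, 2009.
9. I. Bjelaković, H. Boche and J. Sommerfeld, Secrecy results for compound wiretap channels, arXiv:1106.2013.
10. H. Boche, R. F. Schaefer and H. V. Poor, On the continuity of the secrecy capacity of compound and arbitrarily varying wiretap channels, arXiv:1409.4752.
11. C. Heegard and T. Berger, Rate distortion when side information may be absent, *IEEE Trans. Inf. Theory*, 1985.
12. J. Körner and K. Marton, General broadcast channels with degraded message sets, *IEEE Trans. Inf. Theory*, 1977.
13. I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed., Cambridge University Press, 2011.
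14. Sub-optimality of Marton's inner bound for the two-receiver broadcast channel, arXiv:2608.19869.
15. C. T. Li, Undecidability of network coding, conditional information inequalities, and conditional independence implication, *IEEE Trans. Inf. Theory*, 2023.
16. L. Kühne and G. Yashfe, On entropic and almost multilinear representability of matroids, *Duke Math. J.*
17. G. Yashfe, On the recognition problem for limits of entropy functions, arXiv:2509.06302.
18. Almost entropic matroids and $(k,L)$-systems, arXiv:2610.27892.
19. D. Elkouss and D. Pérez-García, Memory effects can make the transmission capability of a communication channel uncomputable, *Nature Communications*, 2018.
20. L. Bowen, M. Chapman, A. Lubotzky and T. Vidick, The Aldous–Lyons conjecture I: subgroup tests, arXiv:2408.00110.
21. L. Bowen, M. Chapman and T. Vidick, The Aldous–Lyons conjecture II: undecidability, arXiv:2501.00173.
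22. Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen, MIP\*=RE, arXiv:2001.04383.
23. T. Tao and V. Vu, *Additive Combinatorics*, Cambridge University Press, 2006, Section 2.5.
24. W. T. Gowers, B. Green, F. Manners and T. Tao, On a conjecture of Marton, *Annals of Mathematics*, 2025.
25. M. Bellare, D. Coppersmith, J. Håstad, M. Kiwi and M. Sudan, Linearity testing in characteristic two, *IEEE Trans. Inf. Theory*, 1996. The test is due to Blum, Luby and Rubinfeld.
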